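\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZU}{\mathcal{Z}(\mathcal{U}(\mathbb{Z}G))}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A basis of central units]{A short proof of the basis theorem for
central units of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jespers, Olteanu, del R\'{\i}o and Van Gelder showed that certain products of
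conjugates of Bass units freely generate an abelian subgroup of finite index in
the central units of $\Z G$, when $G$ is a finite abelian-by-supersolvable group
whose cyclic subgroups of order dividing neither $4$ nor $6$ are subnormal. We
give a short direct proof, which does not need $G$ to be
abelian-by-supersolvable. We expand the logarithm of the determinant of a Bass
unit as a series and read off the independence of the units from Dirichlet's
theorem that $L(1,\psi)\neq 0$. Apart from that theorem, only elementary
character theory is used. In particular, the Bass-Milnor Theorem is no longer an
ingredient.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, the central units of the integral group ring $\Z G$ form
a finitely generated abelian group $\ZU$. Its rank is the number of $\R$-classes
of $G$ less the number of $\Q$-classes \cite{Ferraz,RS}, and one would like to
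write down that many independent central units.

For cyclic groups this was done by Bass \cite{Bass}, with the units that now bear
his name. His argument goes through the Bass Independence Theorem, which is
deduced from a lemma of Franz \cite{Franz}. By the Bass-Milnor Theorem, the Bass
units generate a subgroup of finite index in $\UU(\Z G)$ for every abelian $G$.
A second proof, starting from the finiteness of the index of the cyclotomic
units, is given in \cite{JRV}. Jespers, Parmenter and Sehgal \cite{JPS} treated
nilpotent groups by multiplying conjugates of Bass units.

Jespers, Olteanu, del R\'{\i}o and Van Gelder \cite[Theorem 4.2]{JORV} obtained an
explicit basis of a subgroup of finite index in $\ZU$ when $G$ is
abelian-by-supersolvable and its cyclic subgroups of order dividing neither $4$
nor $6$ are subnormal. They start from the Bass-Milnor Theorem, produce generators
by induction on $|G|$ using strong Shoda pairs and reduced norms, discard the
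redundant ones, and compare the number that remain with the rank. Bakshi and Kaur
\cite{BK1,BK2} extended the induction to groups all of whose subgroups are
monomial. The shortest route that we know from the literature replaces the
induction by the $K$-theoretic form of the Bass-Milnor Theorem, according to which
the Bass units generate a subgroup of finite index in $K_1(\Z G)$ for every finite
$G$ \cite[Corollary 11.1.3]{JR}. From this, the same elimination of generators and
the rank formula, B\"achle, Maheshwary and Margolis \cite[Proposition 3.4]{BMM}
found the rank of the image of the Bass units in $\UU(\Z G)/\UU(\Z G)'$.

In this paper we prove the basis theorem of \cite{JORV} without any of these
results. To a class function $f$ we attach a homomorphism
$\lambda_f\colon\UU(\Z G)\to\CC$. If $f$ is a non-trivial Dirichlet character
$\psi$ placed on the $\Q$-class of $g$, then $\lambda_f$ sends the Bass unit
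$u_{k,m}(g)$ to $m(1-\psi(k))L(1,\psi)$, and it kills the Bass units based on the
other $\Q$-classes of elements of order at most $|g|$. Independence follows at
once (Theorem~\ref{independence}). The same homomorphisms bound the rank, and this
completes the proof (Theorem~\ref{basis}). The one arithmetic input is
$L(1,\psi)\ne0$. The earlier proofs need it too, through the lemma of Franz or the
index of the cyclotomic units.

Several of the ideas are classical. The plan of proving independence and then
counting is that of Bass for cyclic groups, and logarithms of determinants are the
usual tool for finding the rank of $K_1(\Z G)$ \cite{Bass}. The link between
$\log|1-\zeta|$ and $L(1,\psi)$ goes back to Dirichlet and Kummer and underlies
\cite{Franz}. The construction of the central units comes from \cite{JPS,JORV}.
Our simplification is to test units against class functions supported on one
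$\Q$-class, instead of working in one simple component of $\Q G$ at a time. The
series $L(1,\psi)$ then appears directly, for any finite group, with no Gauss sums
and no separate treatment of imprimitive characters. The hypothesis that $G$ is
abelian-by-supersolvable drops out. However, this gain, like
Theorem~\ref{independence}, can also be extracted from the $K$-theoretic argument
of \cite{BMM}, so our contribution is the proof rather than the statements.

\section{Preliminaries}

We begin with the notation needed to state the theorem, which follows
\cite{JORV}. Throughout, $G$ is a finite group, $\Irr(G)$ is its set of
irreducible complex characters, $|g|$ is the order of $g\in G$, and
$x^g=g^{-1}xg$.

Let $n=|g|$, and let $k,m$ be positive integers with $k^m\equiv1\pmod n$. The
corresponding \emph{Bass unit} is
\[
b=u_{k,m}(g)=\Big(\sum_{i=0}^{k-1}g^i\Big)^m+\frac{1-k^m}{n}\sum_{i=0}^{n-1}g^i .
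\]
If $\zeta^n=1$, write $b(\zeta)$ for the image of $b$ under the ring homomorphism
$\Z\GEN g\to\CC$ with $g\mapsto\zeta$. Then
\begin{equation}\label{values}
b(1)=1,\qquad b(\zeta)=\Big(\frac{1-\zeta^k}{1-\zeta}\Big)^m
\quad\text{for }\zeta\ne1 .
\end{equation}
An element of $\Z\GEN g$ is determined by these images. So $b$ depends on $k$ only
modulo $n$, and it has the inverse $u_{l,m}(g^k)$, where $kl\equiv 1\pmod n$.

Let $N\unlhd M\le G$ and let $u$ be a central unit of $\Z N$. For $t\in M$, the
conjugate $u^t$ is a central unit of $\Z N$ that depends only on the coset $Nt$.
The factors of $\prod_{Nt\in M/N}u^t$ therefore commute, and conjugation by $M$
permutes them, so this product is a central unit of $\Z M$. Given
$u\in\UU(\Z\GEN g)$ and a subnormal series
$\NN\colon\GEN g=N_0\unlhd N_1\unlhd\dots\unlhd N_d=G$, we apply this operation at
each step and call the result $c^{\NN}(u)$. It is a central unit of $\Z G$ and a
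product of $[G:\GEN g]$ conjugates of $u$ by elements of $G$.

Two elements $x,y\in G$ lie in the same \emph{$\Q$-class} if $\GEN x$ and $\GEN y$
are conjugate, and in the same \emph{$\R$-class} if $x$ is conjugate to $y$ or
$y^{-1}$. Fix any set $R$ of representatives of the $\Q$-classes. A power of $h$
either generates $\GEN h$ or has smaller order, so for distinct $g,h\in R$,
\begin{equation}\label{triangular}
\text{if a power of $h$ lies in the $\Q$-class of $g$, then } |g|<|h| .
\end{equation}

For $g\in R$, let $\overline{S_g}$ be the group of those $l\in\UU(\Z/|g|\Z)$ for
which $g^l$ is conjugate to $g$ or $g^{-1}$, and put
$A_g=\UU(\Z/|g|\Z)/\overline{S_g}$. For $k$ and $l$ prime to $|g|$, the elements
$g^k$ and $g^l$ lie in the same $\R$-class exactly when
$kl^{-1}\in\overline{S_g}$. Thus $k\mapsto g^k$ induces a bijection from $A_g$ to
the set of $\R$-classes inside the $\Q$-class of $g$. Fix any set $T_g$ of coset
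representatives for $A_g$ with $1\in T_g$, and let
\[
I=\{(g,k): g\in R,\ k\in T_g\setminus\{1\}\}.
\]
If $V$ denotes the complex vector space of functions $G\to\CC$ that are constant
on $\R$-classes, then
\begin{equation}\label{count}
|I|=\dim V-|R| .
\end{equation}
For each $(g,k)\in I$, fix any positive integer $m_{k,g}$ with
$k^{m_{k,g}}\equiv1\pmod{|g|}$, and put $b_{g,k}=u_{k,m_{k,g}}(g)$. If $|g|$
divides $4$ or $6$, then $\UU(\Z/|g|\Z)=\{\pm1\}$, so $g$ does not occur in $I$.

Finally, we quote the fact behind Dirichlet's theorem on primes in arithmetic
progressions. The character in it need not be primitive.

\begin{theorem}[Dirichlet; see {\cite[Chapter VI, \S3]{Serre}}]\label{dirichlet}
Let $\psi\colon\UU(\Z/n\Z)\to\CC^\times$ be a non-trivial homomorphism, regarded
as a function on $\Z$ with $\psi(r)=0$ when $\gcd(r,n)>1$. Then the series
$L(1,\psi)=\sum_{r\ge1}\psi(r)/r$ converges, and its sum is not zero.
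\end{theorem}

\section{Independence of Bass units}

In this section we show that the units $b_{g,k}$ are independent modulo
commutators. No hypothesis on the finite group $G$ is needed.

For $\chi\in\Irr(G)$, let $\rho_\chi$ be a matrix representation affording $\chi$,
extended linearly to $\CC G$. For a class function $f=\sum_\chi a_\chi\chi$ and
$u\in\UU(\Z G)$, define
\[
\lambda_f(u)=\sum_{\chi\in\Irr(G)}a_\chi\log|\det\rho_\chi(u)| .
\]
Then $\lambda_f$ is a homomorphism from $\UU(\Z G)$ to the additive group $\CC$,
and it is linear in $f$. If $f$ is the character of a representation $\rho$, then
$\lambda_f(u)=\log|\det\rho(u)|$. Since $u$ has real coefficients,
$\lambda_{\overline\chi}=\lambda_\chi$, and so $\lambda_{\re\chi}=\lambda_\chi$.
The functions $\re\chi$ lie in $V$ and span it, because
$\re\chi(x)=\frac12(\chi(x)+\chi(x^{-1}))$.

\begin{lemma}\label{series}
For every $f\in V$ and every Bass unit $b=u_{k,m}(g)$,
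\[
\lambda_f(b)=m\sum_{r=1}^\infty\frac{f(g^r)-f(g^{kr})}{r} .
\]
\end{lemma}

\begin{proof}
By linearity we may take $f=\re\chi$ with $\chi\in\Irr(G)$. Diagonalizing
$\rho_\chi(g)$ gives $\lambda_f(b)=\sum_\zeta\log|b(\zeta)|$, where $\zeta$ runs
through the eigenvalues of $\rho_\chi(g)$ with multiplicity. The logarithmic
series gives $\log|1-z|=-\sum_{r\ge1}\re(z^r)/r$ for $|z|=1$, $z\ne1$. Hence, by
\eqref{values},
\[
\log|b(\zeta)|=m\sum_{r=1}^\infty\frac{\re(\zeta^r)-\re(\zeta^{kr})}{r},
\]
both sides being $0$ when $\zeta=1$. Now sum over $\zeta$, using
$\sum_\zeta\re(\zeta^j)=f(g^j)$.
\end{proof}

\begin{theorem}\label{independence}
The images of the units $b_{g,k}$, $(g,k)\in I$, in $\UU(\Z G)/\UU(\Z G)'$ are
multiplicatively independent.
\end{theorem}

\begin{proof}
Suppose that $\prod_{(h,k)\in I}b_{h,k}^{e_{h,k}}\in\UU(\Z G)'$, with integers
$e_{h,k}$ not all zero. Among the $g\in R$ for which some $e_{g,k}$ is non-zero,
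choose one of largest order.

Let $\psi$ be a non-trivial linear character of $A_g$, regarded as a Dirichlet
character modulo $|g|$. Define $f\in V$ to be $\psi(l)$ on the $\R$-class of
$g^l$, for $l\in T_g$, and $0$ outside the $\Q$-class of $g$. Then
$f(g^r)=\psi(r)$ for every integer $r$, since both sides vanish when
$\gcd(r,|g|)>1$. So Lemma~\ref{series} gives
\[
\lambda_f(b_{g,k})=m_{k,g}\,(1-\psi(k))\,L(1,\psi).
\]
If $h\in R\setminus\{g\}$ and $|h|\le|g|$, then $f$ vanishes on $\GEN h$ by
\eqref{triangular}, and the lemma gives $\lambda_f(b_{h,k})=0$. Applying
$\lambda_f$ to the relation and dividing by $L(1,\psi)\neq0$, we find
\[
\sum_{k\in T_g\setminus\{1\}}e_{g,k}\,m_{k,g}\,(1-\psi(k))=0 .
\]
This equation also holds for the trivial character. Let $j\in T_g\setminus\{1\}$,
multiply by $\overline{\psi(j)}$ and sum over all $\psi\in\Irr(A_g)$. By the
orthogonality relations, the result is $-|A_g|\,e_{g,j}\,m_{j,g}=0$. Thus every
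$e_{g,j}$ is zero, contrary to the choice of $g$.
\end{proof}

\section{A basis for a subgroup of finite index in the central units}

It remains to see that there are enough units. This follows from the rank formula
of \cite{Ferraz,RS}. We need only its easy half, which we prove by the usual
discreteness argument from the Dirichlet Unit Theorem.

\begin{lemma}\label{rank}
The abelian group $\ZU$ is finitely generated, of rank at most $|I|$.
\end{lemma}

\begin{proof}
Consider the homomorphism $\ell=(\lambda_\chi)_\chi\colon\ZU\to\R^{\Irr(G)}$. A
central unit has the form $z=\sum_\chi z_\chi e_\chi$, where $z_\chi\in\CC$ and
the $e_\chi$ are the primitive central idempotents of $\CC G$, and
$\lambda_\chi(z)=\chi(1)\log|z_\chi|$. A bound on $\ell(z)$ therefore bounds the
$z_\chi$, and hence the integer coefficients of $z$, leaving finitely many
possibilities for $z$. So $\ell$ has finite kernel and discrete image. The image
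thus has a $\Z$-basis $\ell(z_1),\dots,\ell(z_s)$ that is linearly independent
over $\R$, and $\ZU$ is finitely generated of rank $s$. The matrix
$(\lambda_\chi(z_i))=(\lambda_{\re\chi}(z_i))$ has rank $s$, so the linear map
\[
V\to\CC^s,\qquad f\mapsto(\lambda_f(z_1),\dots,\lambda_f(z_s))
\]
is onto.

For $g\in R$, let $\pi_g\in V$ be the permutation character of $G$ on the cosets
of $\GEN g$. In a permutation representation, a unit of $\Z G$ and its inverse act
by integer matrices, which must have determinant $\pm1$. So $\pi_g$ is in the
kernel of our map. Moreover, $\pi_g(h)\ne0$ exactly when $h$ is conjugate to a
power of $g$. If $R$ is listed by increasing order of its elements, then by
\eqref{triangular} the matrix $(\pi_g(h))_{g,h\in R}$ is triangular with non-zero
diagonal. Hence the $\pi_g$ are linearly independent, and $s\le\dim V-|R|=|I|$ by
\eqref{count}.
\end{proof}

For abelian-by-supersolvable groups, the next statement is
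\cite[Theorem 4.2]{JORV}.

\begin{theorem}\label{basis}
Let $G$ be a finite group whose cyclic subgroups of order dividing neither $4$ nor
$6$ are subnormal. Take any $R$, $T_g$ and $m_{k,g}$ as in Section~2 and, for each
$g\in R$ of order dividing neither $4$ nor $6$, any subnormal series $\NN_g$ from
$\GEN g$ to $G$. Then the units
\[
c^{\NN_g}\big(u_{k,m_{k,g}}(g)\big),\qquad g\in R,\quad k\in T_g\setminus\{1\},
\]
form a basis of a free abelian subgroup of finite index in $\ZU$.
\end{theorem}

\begin{proof}
The unit $c^{\NN_g}(b_{g,k})$ is central, and it is congruent to
$b_{g,k}^{[G:\GEN g]}$ modulo $\UU(\Z G)'$. By Theorem~\ref{independence}, these
$|I|$ units are independent. By Lemma~\ref{rank}, the subgroup they generate has
finite index.
\end{proof}

\begin{remark}
The theorem applies to some groups that are not monomial, and so are not covered
by \cite{JORV,BK2}. Take $G=\mathbb{F}_{11}^2\rtimes H$ with
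$\SL_2(\mathbb{F}_3)\cong H\le\SL_2(\mathbb{F}_{11})$. It is not monomial, because
its quotient $H$ is not. No non-identity element of $H$ has the eigenvalue $1$, so
$G$ is a Frobenius group and every element outside its abelian kernel has order
dividing $4$ or $6$. Thus the hypothesis holds. If $|g|=11$, then
$\overline{S_g}=\{\pm1\}$, so the basis is not empty.
\end{remark}

The generation results \cite[Theorem 3.2 and Corollary 3.4]{JORV}, from which the
basis was originally derived, now follow from it, as does \cite[Theorem 1]{BK2}.

\begin{corollary}
Let $G$ be as in Theorem~\ref{basis}. For each $g\in G$ of order dividing neither
$4$ nor $6$, let $\NN_g$ be a subnormal series from $\GEN g$ to $G$. Then the
units $c^{\NN_g}(u_{k,m}(g))$, for all such $g$ and all admissible $k$ and $m$,
generate a subgroup of finite index in $\ZU$. This subgroup lies in the group
generated by the Bass units of $\Z G$.
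\end{corollary}

\begin{proof}
These units are central and include the basis of Theorem~\ref{basis}. Each is a
product of Bass units, because $u_{k,m}(g)^x=u_{k,m}(g^x)$ for $x\in G$.
\end{proof}

For abelian $G$ the corollary is the Bass-Milnor Theorem. The proof of
Theorem~\ref{basis} works unchanged if $c^{\NN_g}(b_{g,k})$ is replaced by any
central unit that is a non-empty product of conjugates of $b_{g,k}$. It therefore
also gives the theorem of Jespers, Parmenter and Sehgal on finite nilpotent
groups, with their original units.

\end{document}
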